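\documentclass{amsart}

\usepackage{amssymb, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand\Div{\mathrm{Div}}
\newcommand\dist{\mathrm{dist}}
\newcommand\Sym{\mathfrak{S}}
\newcommand\ZZ{\mathbb{Z}}

\begin{document}

\title[The size of Coxeter-like groups]{The size of Coxeter-like groups for set-theoretic solutions of the Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every involutive, nondegenerate set-theoretic solution of the Yang--Baxter equation on $n$~points has a Coxeter-like group of order at most $\exp((1+o(1))\,n\sqrt{n\log n})$, and that the primes dividing this order add up to at most~$n$. Both bounds are optimal. This decides, for $n \ge 10^7$, Feingesicht's conjecture on the largest class of a solution. We also describe a Garside monoid with no Coxeter-like group, which answers a question of Dehornoy.
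\end{abstract}

\maketitle

\section{Introduction}

In this note, a \emph{solution} of size~$n$ is a pair $(X,R)$, where $X$ has $n \ge 2$ elements and $R : (x,y) \mapsto (\sigma_x(y), \tau_y(x))$ is an involution of~$X^2$ such that all the maps $\sigma_x, \tau_y$ are bijective and the Yang--Baxter equation $R^{12}R^{23}R^{12} = R^{23}R^{12}R^{23}$ holds. The maps~$\sigma_x$ generate the \emph{permutation group} of the solution, and the solution is \emph{indecomposable} if this group is transitive. The relations $xy = \sigma_x(y)\tau_y(x)$ define the \emph{structure group}~$G$ and the \emph{structure monoid}~$M$~\cite{ESS}. By~\cite{Cho}, $M$ is a Garside monoid with atom set~$X$ and group of fractions~$G$.

Let $M$ be any Garside monoid. A finite quotient~$W$ of its group of fractions is called a \emph{Coxeter-like group} for~$M$ if the following two conditions hold for some Garside element~$\Delta$. First, the set $\Div(\Delta)$ of divisors of~$\Delta$ projects bijectively onto~$W$. Second, a positive word in the atoms represents a divisor of~$\Delta$ exactly when it is a shortest positive word for its image in~$W$. Thus the Cayley graph of the germ derived from~$W$ is the Hasse diagram of~$\Div(\Delta)$, as happens with the symmetric group and the braid monoid.

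Write $x \star y$ for $\sigma_x^{-1}(y)$. The \emph{class} of a solution is the order of the permutation $\Phi : (x,y) \mapsto (x \star x, x \star y)$ of~$X^2$. Only the flip $R(x,y) = (y,x)$ has $\Phi = \mathrm{id}$, and we agree to give it class~$2$. Extending~\cite{ChG}, Dehornoy proved in~\cite[Theorem~1.2]{De1} that a solution of size~$n$ and class~$d$ has a Coxeter-like group~$W$ of order~$d^n$, with an exact sequence $1 \to \ZZ^n \to G \to W \to 1$. That theorem gives no control over~$d$, which leaves the following problem.

\begin{question}
\label{Ques}
How large does a Coxeter-like group for a solution of size~$n$ need to be, and which primes are needed in its order?
\end{question}

The first estimate was $d \le (n^2)!$~\cite{De2}. The class is now known to divide the order of the permutation group~\cite{LRV, Fei}. As that group is solvable~\cite{ESS}, Dixon's bound~\cite{Dix} gives $d \le 24^{(n-1)/3}$, and we know of no subexponential bound in the literature. Feingesicht~\cite{Fei} conjectured that the largest class in size~$n$ is the largest product~$a_n$ of distinct positive integers with sum~$n$. The inequality $d \le a_n$ has been proved for special families, such as square-free solutions with an Abelian permutation group~\cite{Fei, CaR}.

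Here we answer Question~\ref{Ques}, asymptotically for the order and exactly for the primes. Let $g(n)$ be Landau's function, the largest order of an element of~$\Sym_n$. One has $\log g(n) \sim \sqrt{n \log n}$~\cite{Lan}.

\begin{theorem}
\label{Main}
Every solution of size~$n$ has a Coxeter-like group~$W$ of order~$d^n$, the integer~$d$ being its class, and the following hold.

\textup{(i)} One has $d \le g(n) \exp\big(140\,(n \log n)^{1/4}\big)$.

\textup{(ii)} The sum of the primes that divide~$|W|$ is at most~$n$.

\textup{(iii)} If the solution is indecomposable, one has $d \le n^4$.

\noindent Conversely, assume that $n \ge 4$ and that $k \ge 2$ is the order of an element of~$\Sym_n$. Then there is a solution of size~$n$ and class~$k$ for which the order of every Coxeter-like group is divisible by~$k$ and at least~$k^n$.
\end{theorem}

So no other construction of Coxeter-like groups can improve on~(ii), or on the main term in~(i).

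\begin{corollary}
\label{Cor}
Let $d(n)$ be the largest class in size~$n$, and let $w(n)$ be the least integer such that every solution of size~$n$ has a Coxeter-like group of order at most~$w(n)$. Then
$$\log d(n) \sim \sqrt{n \log n} \qquad\text{and}\qquad \log w(n) \sim n\sqrt{n \log n}.$$
Moreover, $d(n) < a_n$ holds for all $n \ge 10^7$.
\end{corollary}

For $n \ge 10^7$, the inequality conjectured in~\cite{Fei} is therefore true, and its conjectured sharpness is false. By~(ii), the inequality also holds for every~$n$ when the class is a square-free integer. We do not settle it in the remaining cases. Nor do we reach the bound $d \le n$ conjectured for indecomposable solutions \cite[Conjecture~2.4]{Fei}.

Dehornoy also asked whether every Garside structure comes with a Coxeter-like group \cite[Question~1.1]{De1}. The answer is negative, even if one may change~$\Delta$ and let $W$ be larger than~$\Div(\Delta)$.

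\begin{theorem}
\label{Negative}
There is a Garside monoid in which two distinct atoms have the same image in every finite quotient of the group of fractions. In particular, this monoid has no Coxeter-like group, and Garside groups need not be residually finite.
\end{theorem}

The existence of~$W$ in Theorem~\ref{Main} is taken from~\cite{De1}; the bounds and their optimality are what we add. We work with Rump's braces~\cite{Rum, CJO1}, starting from the description of the class by Lebed, Ram\'irez and Vendramin~\cite{LRV}. Our passage to Hall subgroups is a form of their cabling, see also the Sylow decomposition in~\cite{Fei}. The main step is~(ii), whose analogue fails for solvable permutation groups in general, as $\mathrm{AGL}_1(p)$ shows. Its closest predecessors are the theorems on primitive solutions~\cite{CJO2} and on indecomposable solutions of square-free size~\cite{CeO}. These concern a single orbit, and our use of normal $p$-subgroups is inspired by them. Theorem~\ref{Negative} applies to a Burger--Mozes group~\cite{BuM, Rat} the lattice viewpoint of Haettel and Huang~\cite{HaH}, who used it to produce nonlinear Garside groups.

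\section{The class and the Sylow subgroups}

We need a setting that is stable under taking Hall subgroups.

\begin{definition}
An \emph{$X$-brace} is a subgroup~$A$ of~$\Sym_X$, equipped with an Abelian group law~$+$ and a family $(\sigma_x)_{x \in X}$ generating~$(A,+)$, such that $\lambda_a(b) = ab - a$ defines an action of~$A$ on~$(A,+)$ by automorphisms and $\lambda_a(\sigma_x) = \sigma_{a(x)}$ holds for all~$a, x$.
\end{definition}

The permutation group of a solution is an $X$-brace~\cite{Rum, CJO1}. By \cite[Theorem~G]{LRV}, the order of~$\Phi$ is the least common multiple of the additive orders of the elements~$\sigma_x$, that is, the exponent of~$(A,+)$.

Let $A$ be an $X$-brace. Its two neutral elements coincide, and $ab = a + \lambda_a(b)$ shows that every $\lambda$-invariant additive subgroup is a multiplicative subgroup. This applies to the $P$-primary part~$A_P$ of~$(A,+)$, for every set of primes~$P$. So $A_P$ is a Hall $P$-subgroup of~$A$, and $A$ is solvable by Hall's criterion. Equipped with the $P$-components of the elements~$\sigma_x$, the group~$A_P$ is again an $X$-brace.

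For a prime~$p$, we write $A_p$ for~$A_{\{p\}}$ and $\sigma_{x,p}$ for the $p$-component of~$\sigma_x$, so that $\lambda_a(\sigma_{x,p}) = \sigma_{a(x),p}$. An action on elements of~$A$ always means the action~$\lambda$. We write $\mathrm{e}(H)$ for the exponent of a multiplicative group~$H$.

\begin{lemma}
\label{Sylow}
Assume that $A$ is an $X$-brace and $p, r$ are distinct primes.

\textup{(i)} A normal $p$-subgroup~$E$ of~$A$ acts trivially on~$A_r$. If $E$ is transitive on an orbit $O \subseteq X$ of~$A$, then $\sigma_{x,r}$ is fixed by~$A$ for every~$x$ in~$O$.

\textup{(ii)} An element of~$A$ that is fixed by~$A_r$ normalizes~$A_r$.
\end{lemma}

\begin{proof}
(i) We have $E \subseteq A_p$. For $e \in E$ and $b \in A_r$, write $eb = be'$ with $e' \in E$. Then $\lambda_e(b) - b = \lambda_b(e') - e$ lies in $A_r \cap A_p = 0$. If $E$ is transitive on~$O$, it follows that $\sigma_{x,r}$ is the same for all~$x$ in~$O$, so it is fixed by~$A$.

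(ii) If $b$ is fixed by~$A_r$, then $ab = a + b = b\,\lambda_b^{-1}(a) \in bA_r$ for every~$a$ in~$A_r$.
\end{proof}

\begin{lemma}
\label{Order}
Assume that $A$ is an $X$-brace, with $|X| = n$, and $p$ is a prime.

\textup{(i)} The additive order of~$\sigma_{x,p}$ divides $|A_p(x)| \cdot \mathrm{e}(A_p)$, where $A_p(x)$ is the $A_p$-orbit of~$x$. In particular, it is at most~$n^2$.

\textup{(ii)} If $p$ is odd and every orbit of~$A_p$ in~$X$ has at most $p$~points, then $pA_p = 0$.
\end{lemma}

\begin{proof}
Put $b = \sigma_{x,p}$.

(i) Every $h \in A$ fixing~$x$ satisfies $h \cdot (\ell b) = h + \ell b$ for all $\ell \in \ZZ$. Hence the integers~$k$ such that $kb$ fixes~$x$ form a subgroup~$m\ZZ$, where $m$ divides the additive order of~$b$, and we have $(mb)^j = jmb$ for all $j \ge 0$. So the additive order of~$b$ is $m$~times the multiplicative order of~$mb$.

If $(kb)^{-1}(x) = (\ell b)^{-1}(x)$, then $h = (kb)(\ell b)^{-1}$ fixes~$x$. This gives $kb = h + \ell b$, so $h = (k - \ell)b$ and $m$ divides~$k - \ell$. Thus $m \le |A_p(x)|$, and both numbers are powers of~$p$. Finally $\mathrm{e}(A_p) \le n$, because the order of a $p$-element is the length of its longest cycle.

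(ii) Here the multiplicative group~$A_p$ is elementary Abelian. So the operation $a * a' = \lambda_a(a') - a' = aa' - a - a'$ on~$A_p$ is symmetric, hence additive in both variables. Therefore $J = \{a * b \mid a \in A_p\}$ is an additive subgroup. As $b + J$ is the $A_p$-orbit of~$b$, the subgroup~$J$ is $A_p$-invariant and has at most $p$~elements, so $A_p$ acts trivially on it. We deduce $\lambda_b^i(b) = b + i(b * b)$, and then
$$0 = b^p = \sum_{i=0}^{p-1} \lambda_b^i(b) = pb + \tbinom p2 (b * b) = pb.$$
The elements~$\sigma_{x,p}$ generate~$(A_p,+)$, whence the result.
\end{proof}

Recall that a transitive solvable group of degree~$m \ge 2$ embeds in an iterated wreath product of primitive solvable groups, its \emph{components}, whose degrees have product~$m$. A primitive solvable group has prime power degree $q = p^f$ and is a subgroup of~$\mathrm{AGL}_f(p)$ containing the translations.

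\begin{lemma}
\label{Exponent}
A transitive solvable group of degree~$m$ has exponent at most~$m^3$.
\end{lemma}

\begin{proof}
The exponent divides the product of the exponents of the components, so we may assume that the group is primitive of degree $q = p^f$. Its $p$-elements have order at most~$q$. By~\cite{PaP}, a group of automorphisms of a nontrivial finite group~$V$ whose order is prime to~$|V|$ has fewer than $|V|^2$~elements. So a Hall $p'$-subgroup has order less than~$q^2$.
\end{proof}

\section{Adding up the primes}

In this section, $A$ is an $X$-brace, ``orbit'' means orbit of~$A$ in~$X$, and $H^O$ is the group induced by a subgroup~$H$ on an orbit~$O$. We want to assign each prime divisor of~$|A|$ to an orbit, so that the primes assigned to~$O$ add up to at most~$|O|$. The obstacle comes from the following orbits.

\begin{definition}
A prime~$r$ \emph{occurs} on an orbit~$O$ if it divides~$|A^O|$. The orbit is \emph{$r$-critical} if, in addition, $A^O$ is primitive and $|O|$ is either a prime other than~$r$, or a power of~$2$ equal to~$r+1$.
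\end{definition}

Let $O$ be $r$-critical, of size $q = p^f$. Then $A^O$ is a subgroup of $\mathrm{A\Gamma L}_1(q)$ containing the translation group~$V_O$. This is clear for $f = 1$. For $q = 2^f = r+1$, an element of order~$r$ makes~$A^O$ doubly transitive, and Huppert~\cite{Hup} showed that a solvable doubly transitive group of even degree~$q$ lies in $\mathrm{A\Gamma L}_1(q)$. In that case $f$ is a prime smaller than~$r$, and $\mathrm{A\Gamma L}_1(q)$ has order~$qrf$. We obtain two facts.

\begin{itemize}
\item[(a)] The group $A_r^O$ is a nontrivial group of homotheties, with exactly one fixed point. Its normal closure in~$A^O$ is $V_OA_r^O$, whose derived subgroup is~$V_O$.
\item[(b)] Every $p$-element of~$A^O$ lies in~$V_O$, unless $r = 3$, $q = 4$ and $A^O = \Sym_4$.
\end{itemize}

\begin{lemma}
\label{Critical}
Assume that $r$ divides~$|A|$ and that every orbit on which $r$ occurs is $r$-critical. Then $r = 3$, some orbit~$O$ of size~$4$ satisfies $A^O = \Sym_4$, and $2$ occurs on an orbit $O' \neq O$ that is not $2$-critical.
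\end{lemma}

\begin{proof}
Suppose first that the exception in~(b) arises for no $r$-critical orbit. Let $N$ be the normal closure of~$A_r$ in~$A$, and put $E = [N,N]$. For a prime~$p$, let $Z_p$ be the union of the $r$-critical orbits whose size is a power of~$p$. The group~$N$ fixes every point outside the sets~$Z_p$. By~(a), $E$ is a subgroup of~$\prod V_O$ that projects onto each factor. So its Sylow $p$-subgroup~$E_p$ is normal in~$A$, is transitive on each orbit in~$Z_p$, and fixes every point outside~$Z_p$.

Choose $p$ with $Z_p \neq \emptyset$. Let $D$ be the additive subgroup of~$A_p$ generated by the differences $\sigma_{x,p} - \sigma_{y,p}$ with $x, y$ in a common orbit in~$Z_p$. It is invariant under~$A$. Moreover, $N$ fixes every~$\sigma_{x,p}$ modulo~$D$. Indeed, this holds by definition for $x \in Z_p$, by Lemma~\ref{Sylow}(i) for $x \in Z_{\ell}$ with $\ell \neq p$, and because $N$ fixes~$x$ otherwise. So $N$ acts trivially on~$A_p/D$. In view of $ab = a + \lambda_a(b)$, taking the additive $p$-component modulo~$D$ is then a homomorphism from~$N$ to the Abelian group~$A_p/D$. It vanishes on~$E$ and, as $E_p \subseteq A_p$, we obtain
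\begin{equation}
\label{Inclusion}
E_p \subseteq D.
\end{equation}

Let $O$ be an orbit in~$Z_p$, let $o$ be the fixed point of~$A_r$ in~$O$, and put $c = \sigma_{o,p}$. By Lemma~\ref{Sylow}(ii), $c$ normalizes~$A_r$. Hence, in each orbit in~$Z_p$, it fixes the unique fixed point of~$A_r$. By~(b) it acts there as a translation, so $c$ fixes~$Z_p$ pointwise. Therefore $c$ commutes with~$E_p$, and $\lambda_c$ is the identity on~$D$. For $e \in E_p$, we deduce from~\eqref{Inclusion}
$$e + \lambda_e(c) = ec = ce = c + \lambda_c(e) = c + e,$$
that is, $\sigma_{e(o),p} = c$. So $\sigma_{x,p}$ is constant on~$O$. As $O$ was an arbitrary orbit in~$Z_p$, we get $D = 0$. This contradicts~\eqref{Inclusion}, since $E_p$ is nontrivial.

Hence $r = 3$, and $A^O = \Sym_4$ for some orbit~$O$ of size~$4$. Suppose that all the other orbits~$O'$ on which $2$ occurs are $2$-critical. Their sizes are primes, and these are at least~$5$, since $3$ occurs on an orbit of size~$3$ without that orbit being $3$-critical. By~(a), the derived subgroup of the normal closure of~$A_2$ embeds in $\mathfrak{A}_4 \times \prod V_{O'}$ and projects onto each factor. Its Sylow subgroups for the primes other than~$3$ are therefore normal in~$A$, and on each orbit where $2$ occurs one of them is transitive.

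By Lemma~\ref{Sylow}(i), $\sigma_{x,3}$ is fixed by~$A$ for $x$ in such an orbit, and all other points~$x$ are fixed by~$A_2$. So $A_2$ acts trivially on~$A_3$, and $A_3$ normalizes~$A_2$ by Lemma~\ref{Sylow}(ii). This is impossible, because the Sylow $2$-subgroups of~$\Sym_4$ are self-normalizing.
\end{proof}

\begin{lemma}
\label{Count}
For every orbit~$O$, the primes~$r$ such that $r$ occurs on~$O$ and $O$ is not $r$-critical add up to at most~$|O|$.
\end{lemma}

\begin{proof}
We may assume $|O| \ge 2$. For $q = p^f$, let $s(q)$ be the sum of the primes dividing $|\mathrm{AGL}_f(p)|$, that is, dividing $p\prod_{i=1}^f (p^i - 1)$. The prime~$2$ is always one of them, and an induction on~$f$ gives $s(q) \le p + \sum_{i=1}^f (p^i - 1) \le 2q - 1$.

If $A^O$ is imprimitive, with components of degrees $q_1, \dots, q_k$ and $k \ge 2$, the sum of all primes occurring on~$O$ is at most $2 + \sum (2q_i - 3)$. This is at most $\prod q_i = |O|$: for $k = 2$ the difference is $(q_1 - 2)(q_2 - 2)$, and each further factor~$q$ increases the product by at least $4(q-1)$.

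Assume now that $A^O$ is primitive of degree $q = p^f$. For $f = 1$, only $p$ has to be counted. Let $f \ge 2$ and $p$ be odd. We have $s(9) = 5$ and, for $q \ge 25$,
$$s(q) \le p + 2 + \tfrac12 \sum_{i=1}^f (p^i - 1) \le p + \tfrac14 + \tfrac34 q \le q.$$

There remains $p = 2$, where $q - 1$ is not counted if it is prime. For $q = 4, 8, 32$, we have $s(q) = 5, 12, 48$, and removing $q-1$ leaves $2, 5, 17$. For $q = 16$, the possible primes are $2, 3, 5, 7$. If $5$ and $7$ both occurred, a Hall subgroup would provide an element of order~$35$ in~$\mathrm{GL}_4(2)$, where orders are at most~$15$. So the sum is at most~$12$.

Let $f \ge 6$. If $q - 1$ is composite, then $s(q) \le s(q/2) + q/4$. Indeed, for even~$f$ the new primes divide $2^{f/2} + 1$, and for odd~$f$ the prime factors of $q-1$ are at least~$7$, so their sum is at most $7 + (q-1)/7$. If $q - 1$ is prime, then $s(q) = s(q/2) + q - 1$, with $f \ge 7$ and $q/2 - 1$ composite. Starting from $s(32) = 48$, an induction now gives $s(q) \le 3q/2$ in all cases, $s(q) \le q$ when $q-1$ is composite, and $s(q) - (q-1) \le q/2$ when $q - 1$ is prime.
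\end{proof}

\begin{proposition}
\label{Sum}
For every $X$-brace~$A$, the sum of the primes dividing~$|A|$ is at most the number of points of~$X$ moved by~$A$.
\end{proposition}

\begin{proof}
Whenever possible, assign a prime divisor~$r$ of~$|A|$ to an orbit on which it occurs and that is not $r$-critical. By Lemma~\ref{Critical}, this can fail only for $r = 3$. In that case, with the notation of that lemma, assign~$2$ to~$O'$ and $3$ to~$O$; then $O$ has four points and receives only the prime~$3$. Fixed points receive no prime, and Lemma~\ref{Count} gives the result.
\end{proof}

\section{Comparing with Landau's function}

We use two estimates from~\cite{RoS} for the prime counting function: $\pi(t) < 1.26\, t/\log t$ for $t > 1$, and $\pi(2t) - \pi(t) > 3t/(5 \log t)$ for $t \ge 21$.

\begin{lemma}
\label{Upper}
Assume that $A$ is an $X$-brace with $|X| = n \ge 2$, and let $d$ be the exponent of~$(A,+)$. Then $d \le g(n) \exp(140\,(n \log n)^{1/4})$.
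\end{lemma}

\begin{proof}
By Lemma~\ref{Order}(i), every prime power dividing~$d$ is at most~$n^2$. So $d \le n^{2\pi(n)} \le \exp(2.52\,n)$, which is enough for $n < 100$.

Assume $n \ge 100$, and put $t = 2\sqrt{n \log n}$ and $z = \sqrt{96t}$. Then $21 \le t \le n$ and $z > n^{1/4}$. Call an orbit of~$A$ \emph{large} if it has at least $z^2 = 96t$ points, and let $m$ be the number of large orbits. Split the prime divisors of~$d$ into three sets: $P_1$ consists of those at most~$z$, $P_2$ of those larger than~$z$ that occur on a large orbit, and $P_3$ of the others. Write $d = d_1d_2d_3$ accordingly.

First, we have
$$\log d_1 \le 2\pi(z)\log n \le 10.08\,z \le 140\,(n \log n)^{1/4}.$$
Next, by Lemma~\ref{Exponent}, fewer than $12$ primes larger than~$z$ occur on any given orbit, whence $d_2 \le n^{24m}$. Finally, let $p \in P_3$. The group~$A_p$ fixes the large orbits pointwise, so its own orbits have fewer than $p^2$~points, hence at most~$p$. By Lemma~\ref{Order}(ii), $d_3$ is the product of the primes in~$P_3$. Proposition~\ref{Sum}, applied to the $X$-brace~$A_{P_3}$, gives
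\begin{equation}
\label{Room}
\sum_{p \in P_3} p \le n - 96tm.
\end{equation}

We now trade the large orbits for unused primes. The interval $(t, 2t]$ contains more than $3t/(5 \log n) = 12n/(5t)$ primes, and by~\eqref{Room} at most $n/t$ of them lie in~$P_3$. Since $48m \le n/(2t)$, we can choose a set~$Q$ of $48m$ primes in $(t, 2t]$ that is disjoint from~$P_3$. Their sum is at most~$96tm$, and their product is at least~$n^{24m}$. By~\eqref{Room}, some permutation of~$X$ has one cycle of length~$p$ for each~$p$ in $P_3 \cup Q$. Its order is at least~$d_2d_3$, so $d_2d_3 \le g(n)$.
\end{proof}

For the lower bound, we use the solutions $R(x,y) = (\sigma(y), \sigma^{-1}(x))$ with $\sigma \in \Sym_X$. If $\sigma$ has order $k \ge 2$, the class is~$k$.

\begin{lemma}
\label{Lower}
Assume that $|X| = n \ge 4$ and that $\sigma \in \Sym_X$ has order $k \ge 2$. Then, for the above solution, the order of every Coxeter-like group is divisible by~$k$ and at least~$k^n$.
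\end{lemma}

\begin{proof}
Let $(e_x)$ be the basis of~$\ZZ^X$, and call the sum~$|u|$ of the coordinates of~$u$ its \emph{degree}. By~\cite{ESS}, the map $x \mapsto (e_x, \sigma)$ identifies~$G$ with the group of all pairs $(u, \sigma^{|u|})$ in $\ZZ^X \rtimes \Sym_X$. The monoid~$M$ corresponds to $u \in \mathbb{N}^X$, and left-divisibility to the coordinatewise order. Let $W = G/K$ be Coxeter-like with respect to~$\Delta$. Then $\Div(\Delta)$ corresponds to a box $\prod_x \{0, \dots, m_x - 1\}$ with all $m_x \ge 2$, and $|W| = \prod_x m_x$.

Suppose that $K$ contains an element $(v, \tau)$ with $\tau(y) \neq y$ for some~$y$. Choose $z \notin \{y, \tau(y), \tau^{-1}(y)\}$. Taking the commutator with $(e_y - e_z, \mathrm{id}) \in G$, we find in~$K$ the translation by
$$(e_y + e_{\tau(z)}) - (e_{\tau(y)} + e_z).$$
The two vectors in parentheses are distinct and have all their coordinates in~$\{0,1\}$. So two distinct divisors of~$\Delta$ have the same image in~$W$, a contradiction. Hence the degree of every element of~$K$ is a multiple of~$k$, and $k$ divides~$|W|$.

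The element of~$M$ with vector~$m_xe_x$ does not divide~$\Delta$, so it has the same image in~$W$ as a shorter element of~$M$. Thus $K$ contains an element whose degree lies between~$1$ and~$m_x$. This forces $m_x \ge k$ for every~$x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $W$ be the group of \cite[Theorem~1.2]{De1}. For the flip, (i)--(iii) are clear. Otherwise $d$ is the additive exponent of the permutation group~$A$, so $|W|$ and~$|A|$ have the same prime divisors. Then (i) is Lemma~\ref{Upper} and (ii) follows from Proposition~\ref{Sum}.

If $A$ is transitive, the elements~$\sigma_{x,p}$ for a given prime~$p$ all have the same additive order, which is the $p$-part of~$d$. The sizes of the $A_p$-orbits are powers of~$p$ with sum~$n$, so the smallest one divides~$n$. By Lemma~\ref{Order}(i), $d$ divides $n \cdot \mathrm{e}(A)$, and Lemma~\ref{Exponent} gives~(iii). The converse is Lemma~\ref{Lower}.
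\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
For $n \ge 4$, Theorem~\ref{Main} gives
$$g(n) \le w(n)^{1/n} \le d(n) \le g(n)\exp\big(140\,(n \log n)^{1/4}\big),$$
whence both equivalences. Let $n \ge 10^7$. Massias~\cite{Mas} proved $\log g(n) \le 1.06\sqrt{n \log n}$, so $\log d(n) \le 2.31\sqrt{n \log n}$. On the other hand, $k = \lfloor\sqrt{2n}\rfloor - 1$ satisfies $1 + \dots + k \le n$ and $k \ge 1.41\sqrt n$. Hence $a_n \ge k!$, and
$$\log a_n \ge k(\log k - 1) \ge 1.41\sqrt n \cdot 0.45 \log n \ge 2.5\sqrt{n \log n}.$$
So $d(n) < a_n$.
\end{proof}

The exponential factor in Theorem~\ref{Main}(i) cannot simply be dropped. Take $X = \{a, b\} \sqcup Z$ and two involutions $\alpha, \beta$ of~$Z$. Let $\sigma_a$ and~$\sigma_b$ both exchange $a$ and~$b$ and act on~$Z$ by $\alpha$ and~$\beta$ respectively, and let $\sigma_z = \mathrm{id}$ for $z \in Z$. This defines a solution whose class is twice the order of~$\alpha\beta$. Every permutation is a product of two involutions, so $d(n) \ge 2g(n-2)$, which exceeds~$g(n)$ for $n = 6$.

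\section{An example with no Coxeter-like group}

We finish with Theorem~\ref{Negative}. For a tree~$T$ with base vertex~$o$, let $L(T)$ be the set of pairs $(v,s)$, with $v$ a vertex and $s$ an integer of the same parity as $\dist(o,v)$. Order it by declaring $(v,s) \le (w,t)$ when $\dist(v,w) \le t - s$. The next lemma is a one-dimensional instance of the lattices considered in~\cite{HaH}.

\begin{lemma}
\label{Tree}
The poset $L(T)$ is a lattice.
\end{lemma}

\begin{proof}
Let $(v,s)$ and $(w,t)$ be incomparable, so that $\delta = \dist(v,w) > |t - s|$. Then $h = (\delta + s + t)/2$ is an integer. The segment $[v,w]$ contains a vertex~$u$ at distance $h - s$ from~$v$ and $h - t$ from~$w$, so $(u,h)$ is a common upper bound. Let $(z,k)$ be another one. The vertex~$u$ lies on $[z,v]$ or on $[z,w]$, say the former, and then $\dist(z,u) = \dist(z,v) - (h - s) \le k - h$. So $(u,h)$ is the least upper bound. Greatest lower bounds exist because $(v,s) \mapsto (v,-s)$ reverses the order.
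\end{proof}

\begin{proof}[Proof of Theorem~\ref{Negative}]
Let $T_1, T_2$ be the regular trees of degrees $12$ and~$8$, with base vertices $o_1, o_2$. For $\gamma \in \mathrm{Aut}(T_1) \times \mathrm{Aut}(T_2)$, put $|\gamma|_i = \dist(o_i, \gamma o_i)$. Refining~\cite{BuM}, Rattaggi~\cite[Section~3]{Rat} constructed a subgroup~$\Sigma$ of $\mathrm{Aut}(T_1) \times \mathrm{Aut}(T_2)$ that acts freely and transitively on the vertices of $T_1 \times T_2$, and such that the kernel~$\Sigma_0$ of the homomorphism $\gamma \mapsto (|\gamma|_1, |\gamma|_2) \bmod 2$ is an infinite simple group. Define
\begin{align*}
G &= \{(\gamma, s_1, s_2) \in \Sigma \times \ZZ^2 \mid s_i \equiv |\gamma|_i \bmod 2 \text{ for } i = 1, 2\},\\
M &= \{(\gamma, s_1, s_2) \in G \mid s_i \ge |\gamma|_i \text{ for } i = 1, 2\}.
\end{align*}
The group~$G$ acts on the lattice $L(T_1) \times L(T_2)$, with $\gamma$ moving the vertices and $s_1, s_2$ shifting the integers. This action is free, transitive and order-preserving. With $\omega = ((o_1,0),(o_2,0))$, we have $M = \{a \in G \mid a\omega \ge \omega\}$. So $M$ is a cancellative monoid, and $a$ left-divides~$b$ exactly when $a\omega \le b\omega$. Hence left-divisibility is a lattice order. So is right-divisibility, because $(\gamma, s_1, s_2) \mapsto (\gamma^{-1}, s_1, s_2)$ is an anti-automorphism of~$M$.

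The length $s_1 + s_2$ is additive on~$M$ and vanishes only at~$1$. There are twenty elements of length one, namely twelve of the form $(\gamma,1,0)$ and eight of the form $(\gamma,0,1)$. They generate~$M$, since for $(\gamma, s_1, s_2) \in M$ there is a walk of length~$s_i$ from~$o_i$ to~$\gamma o_i$. So they are the atoms of~$M$.

The element $\Delta = (1,2,2)$ is central, has finitely many divisors, and is divisible by every atom. Moreover, every element of~$G$ is sent into~$M$ by a large power of~$\Delta$. Thus $M$ is a Garside monoid, with Garside element~$\Delta$ and group of fractions~$G$.

The subgroup $\Sigma_0 \times \{(0,0)\}$ of~$G$ is infinite and simple, so its image in every finite quotient of~$G$ is trivial. The twelve atoms $(\gamma,1,0)$ lie in a single coset of this subgroup, so they have the same image. They divide every Garside element of~$M$, and therefore no finite quotient of~$G$ is injective on the divisors of a Garside element.
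\end{proof}

\end{document}
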